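\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\set}{\mathbf{Sets}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\imp}{\texorpdfstring{$\Rightarrow$}{=>}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Why is $\Ind_\kappa(C^I)\simeq\Ind_\kappa(C)^I$ for well-founded $I$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry has shown that the $\kappa$-ind completion commutes with $C\mapsto C^I$ for all categories $C$ exactly when $I$ is essentially $\kappa$-small and well-founded, and for all $C$ with $\kappa$-small colimits exactly when $I$ is essentially $\kappa$-small. We give short proofs of both theorems. The main point is that the case of an arbitrary $C$ reduces to the cocomplete case: a diagram of ind-objects is a $\kappa$-filtered colimit of diagrams of $\kappa$-presentable presheaves, and these can be turned into diagrams of representables by one pushout for each object of $I$. For the converse implications, we show that the category of sets alone detects the size of $I$, and we shorten the analysis of Henry's counter-example.
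\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18A25, 18C35}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

Let $\kappa$ be a regular cardinal. The $\kappa$-ind completion $\Ind_\kappa(C)$ of a category $C$ consists of those presheaves on $C$ which are small $\kappa$-filtered colimits of representables. We regard $C$ as a full subcategory of it. For a second category $I$, the inclusion $C^I\to\Ind_\kappa(C)^I$ has an essentially unique extension
\[ E^I_{C,\kappa}:\Ind_\kappa(C^I)\to\Ind_\kappa(C)^I \]
preserving $\kappa$-filtered colimits. The purpose of this note is to give a simpler proof of the two theorems of Henry \cite[Theorems 1.2 and 1.3]{henry} that say when this functor is an equivalence.

We write $A_\kappa$ for the full subcategory of $\kappa$-presentable objects of a category $A$. A category is \emph{$\kappa$-small} if it has fewer than $\kappa$ arrows, and \emph{essentially $\kappa$-small} if it is equivalent to such a category. Following \cite{henry}, it is \emph{well-founded} if all its endomorphisms are identities and its posetal reflection has no infinite strictly decreasing sequence. The posetal reflection is the poset associated with the preorder in which $x\leqslant y$ when there is an arrow $x\to y$.

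\begin{theorem}[Henry]\label{thm:L}
The following properties of a category $I$ are equivalent.
\begin{enumerate}
\item[(L1)] Whenever $A$ is locally $\kappa$-presentable, so is $A^I$, and $(A^I)_\kappa=(A_\kappa)^I$.
\item[(L2)] $E^I_{C,\kappa}$ is an equivalence whenever $C$ has $\kappa$-small colimits.
\item[(L3)] $I$ is essentially $\kappa$-small.
\end{enumerate}
\end{theorem}

\begin{theorem}[Henry]\label{thm:A}
The following properties of a category $I$ are equivalent.
\begin{enumerate}
\item[(A1)] $E^I_{C,\kappa}$ is an equivalence for all $C$.
\item[(A2)] $E^I_{C,\kappa}$ is an equivalence whenever $C$ is Cauchy complete.
\item[(A3)] Whenever $A$ is $\kappa$-accessible, so is $A^I$, and $(A^I)_\kappa=(A_\kappa)^I$.
\item[(A4)] $I$ is essentially $\kappa$-small and well-founded.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:A} corrects a claim of Makkai \cite[5.1]{makkai}. For $\kappa=\omega$, the implication (A4)~$\Rightarrow$~(A1) goes back to \cite[Expos\'e I, 8.8.5]{SGA4} and \cite{meyer}, and Isaksen \cite[Theorem 3.3]{isaksen} extended its essential surjectivity part to certain infinite categories. Lurie \cite[5.3.5.15]{lurie} treats finite posets for every $\kappa$. Positselski \cite[Theorem 6.1]{positselski}, in work related to that of Ulmer, allows every $\kappa$-small $I$, but requires $A$ to have colimits of $\lambda$-chains for some infinite $\lambda<\kappa$. The only earlier proof of the whole of Theorem~\ref{thm:A} that we know of is Henry's.

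The longest part of that proof is (A4)~$\Rightarrow$~(A1), see \cite[3.5--3.9]{henry}. Henry first shows that $\Ind_\kappa$ preserves the limits of certain transfinite towers of cartesian fibrations, and that restriction to a sieve is such a fibration. A second transfinite induction then gives the result for auxiliary categories $I^{(\alpha)}$, and finally $I$ is exhibited as a retract of one of these. In both inductions one has to check by hand that a comma category is $\kappa$-filtered and has the expected colimit, since $C$ has no colimits to work with.

We avoid all these steps by working in the category $A$ of presheaves on $C$, which has colimits. For a functor $Y:I\to A$, the comma category $(A_\kappa)^I/Y$ is $\kappa$-filtered because it has $\kappa$-small colimits, and its colimit is $Y$ because right adjoints are cofinal (Proposition~\ref{prop:cocomplete}). This proves sufficiency in Theorem~\ref{thm:L}. For Theorem~\ref{thm:A}, where the values of $Y$ are ind-objects, it only remains to factor each $T\to Y$ in this comma category through a diagram of representables. This takes one pushout for each object of $I$ (Proposition~\ref{prop:factor}).

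The two tools combined here are classical. Recognizing filtered colimits by a factorization property is the method of the Govorov--Lazard theorem and of Lenzing \cite{lenzing}; the cofinality argument we use for it appears in \cite[Proposition 1.2]{positselski} and \cite[Section 2]{low}. Factoring a map of diagrams one object at a time is the usual technique for direct and Reedy categories \cite[Chapter 5]{hovey}.

For the converse implications, we bound the size of $I$ with a single set-valued functor, adapted from Freyd and Street \cite{freydstreet}. To prove that $I$ is well-founded we use Henry's test diagram, which he traces back to an example of Ben Wieland. Our only contribution there is to observe that objectwise sections suffice where \cite{henry} constructs a natural one. The alternative descriptions of well-foundedness in \cite[3.3, 3.4]{henry} are then not needed. No result of \cite{henry} is assumed below.

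\bigskip

The categories $I$, $C$ and $A$ are locally small but may be large,\footnote{If $I$ is large, $C^I$ need not be locally small. One then forms $\Ind_\kappa(C^I)$ using presheaves of large sets, but still only small colimits. Proposition~\ref{prop:size} will rule this case out.} and all colimits are essentially small. Every condition in the two theorems is invariant under replacing $I$ by an equivalent category. We use the following standard facts. For the first three, see \cite[1.16, 1.46, 1.59, 2.8, 2.26]{AR} and \cite[Tags 063J, 0650]{kerodon}.

\begin{enumerate}
\item[(F1)] In $\set$, $\kappa$-small limits commute with $\kappa$-filtered colimits. Retracts and $\kappa$-small colimits of $\kappa$-presentable objects are $\kappa$-presentable.

\item[(F2)] $\Ind_\kappa(C)$ is closed under $\kappa$-filtered colimits of presheaves, and its $\kappa$-presentable objects are the retracts of objects of $C$. If $B$ has $\kappa$-filtered colimits and $C\subset B_\kappa$ is a full subcategory, then the induced functor $\Ind_\kappa(C)\to B$ is fully faithful, and its essential image consists of the $\kappa$-filtered colimits of objects of $C$.

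\item[(F3)] A category $A$ is $\kappa$-accessible if and only if it is equivalent to $\Ind_\kappa(C)$ for a small $C$. In that case $A_\kappa$ is essentially small and Cauchy complete, $A\simeq\Ind_\kappa(A_\kappa)$, and each $a\in A$ is the colimit of the canonical diagram $A_\kappa/a\to A$. The locally $\kappa$-presentable categories are the cocomplete $\kappa$-accessible ones. For small $C$ they include $\set^{C^\op}$, and also $\Ind_\kappa(C)$ if $C$ has $\kappa$-small colimits.

\item[(F4)] A functor $R:J\to K$ is \emph{cofinal} if every $k/R$ is non-empty and connected. Restriction along a cofinal functor does not change colimits \cite[IX.3]{maclane}. A right adjoint is cofinal, as each $k/R$ has an initial object. If $K$ is $\kappa$-filtered and each of its objects maps to an object of a full subcategory $J$, then $J$ is $\kappa$-filtered and cofinal in $K$, as every $\kappa$-small diagram in $K$ has a cocone with vertex in $J$.
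\end{enumerate}

\section{Proof of Theorem~\ref{thm:L}.}

We begin with the formal observations that serve for both theorems. They are well known; compare \cite[1.1, 2.2]{henry} and \cite[Expos\'e I, 8.8.2]{SGA4}.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item Let $A$ be $\kappa$-accessible and suppose that $E^I_{A_\kappa,\kappa}$ is an equivalence. Then $(A^I)_\kappa=(A_\kappa)^I$. If $I$ is essentially small, then $A^I$ is $\kappa$-accessible.
\item Let $I$ be $\kappa$-small and suppose that every $Y:I\to\Ind_\kappa(C)$ is a $\kappa$-filtered colimit of functors $I\to C$. Then $E^I_{C,\kappa}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F2) and (F3), since $(A_\kappa)^I$ is closed under retracts in $A^I$. For (2), let $X\in C^I$ and $Y\in\Ind_\kappa(C)^I$. The set $\Hom(X,Y)$ is the equalizer of
\[ \prod_{i}\Hom(X(i),Y(i))\rightrightarrows\prod_{i\to j}\Hom(X(i),Y(j)). \]
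By (F1) this commutes with $\kappa$-filtered colimits in $Y$. So $X$ is $\kappa$-presentable in $\Ind_\kappa(C)^I$, and (F2) applies.
\end{proof}

\begin{remark}\label{rem:small}
It will be enough to check the hypothesis of (2) for small categories $C$. Given $Y$, choose a small full subcategory $C_0\subset C$ such that each $Y(i)$ is a $\kappa$-filtered colimit of objects of $C_0$. By (F2), $Y$ factors up to isomorphism through the embedding $\Ind_\kappa(C_0)\to\Ind_\kappa(C)$, which preserves $\kappa$-filtered colimits. So we may replace $C$ by $C_0$. If $C$ has $\kappa$-small colimits, we can arrange that $C_0$ has them too, by adjoining a colimit of each $\kappa$-small diagram and repeating this $\kappa$ times.
\end{remark}

\subsection{Proof of (L2) \imp{} (L1) \imp{} (L3)}

\begin{prop}\label{prop:size}
If $(\set^I)_\kappa=(\set_\kappa)^I$, then $I$ is essentially $\kappa$-small.
\end{prop}

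\begin{proof}
Representable functors are $\kappa$-presentable, so the Hom sets of $I$ have fewer than $\kappa$ elements. It remains to exclude the existence of a family $(a_\beta)_{\beta<\kappa}$ of pairwise non-isomorphic objects.

Given such a family and $\gamma\leqslant\kappa$, let $R_\gamma(x)$ consist of a point $*$ and of the subobjects $[m]$ of $x$ represented by a split monomorphism $m:a_\beta\to x$ with $\beta<\gamma$. An arrow $f:x\to y$ sends $[m]$ to $[fm]$ if $fm$ is a split monomorphism, and sends all other elements to $*$. This defines a functor $R_\gamma:I\to\set$, because if $gfm$ is a split monomorphism then so is $fm$.

If $rm=\id$, then $m$ is an equalizer of $mr$ and $\id_x$, so $[m]$ can be recovered from $mr\in\Hom(x,x)$. Hence $R_\kappa$ takes values in $\set_\kappa$, and by hypothesis it is $\kappa$-presentable. It is the union of the $\kappa$-filtered chain of subfunctors $(R_\gamma)_{\gamma<\kappa}$, so it equals some $R_\gamma$ with $\gamma<\kappa$. This is absurd, as $[\id_{a_\gamma}]\notin R_\gamma(a_\gamma)$.
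\end{proof}

Taking $A=\set$ gives (L1)~$\Rightarrow$~(L3). If (L2) holds, then Lemma~\ref{lem:formal}(1) applies to every locally $\kappa$-presentable $A$. The case $A=\set$ and Proposition~\ref{prop:size} show that $I$ is essentially small, and the lemma then gives (L1).

\subsection{Proof of (L3) \imp{} (L2)}

Let $I$ be $\kappa$-small and $A$ locally $\kappa$-presentable. As in \cite[Section 2.2]{henry}, we use the left adjoint $F_i:A\to A^I$ of evaluation at $i$, given by
\[ F_i(a)(j)=\coprod_{\Hom(i,j)}a. \]
By (F1), it sends $A_\kappa$ into $(A_\kappa)^I$.

\begin{prop}\label{prop:cocomplete}
For each $Y\in A^I$, the essentially small category $K_Y=(A_\kappa)^I/Y$ has $\kappa$-small colimits, computed pointwise in $A$, and so is $\kappa$-filtered. The colimit of the projection $K_Y\to A^I$ is $Y$.
\end{prop}

\begin{proof}
The first claim follows from (F1). The evaluation functor $K_Y\to A_\kappa/Y(i)$ has a left adjoint, sending $a\to Y(i)$ to its transpose $F_i(a)\to Y$, and is therefore cofinal. By (F3), the canonical cocone with vertex $Y$ is thus a colimit at each object $i$.
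\end{proof}

Let $C$ be small with $\kappa$-small colimits. Then $A=\Ind_\kappa(C)$ is locally $\kappa$-presentable, and $A_\kappa\simeq C$ since idempotents split in $C$. The proposition expresses every $Y\in A^I$ as a $\kappa$-filtered colimit of functors $I\to C$. By Lemma~\ref{lem:formal}(2) and Remark~\ref{rem:small}, this proves (L2).\qed

\section{Proof of Theorem~\ref{thm:A}.}

Condition (A2) is a special case of (A1). If (A2) holds, then Lemma~\ref{lem:formal}(1) applies to every $\kappa$-accessible $A$; as before, the case $A=\set$ shows that $I$ is essentially small, and (A3) follows. This leaves (A3)~$\Rightarrow$~(A4) and (A4)~$\Rightarrow$~(A1).

\subsection{Proof of (A3) \imp{} (A4)}

By Proposition~\ref{prop:size} we may assume that $I$ is $\kappa$-small. Let $C$ be Henry's category $I^{(\kappa)}$. It is the subcategory of $I\times\kappa$ consisting of all identities and all arrows $(x,\alpha)\to(y,\beta)$ with $\alpha<\beta$. Let $\pi:C\to I$ be the projection, and consider the presheaves
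\[ Y(x)=\Hom_I(\pi(-),x)\qquad(x\in I). \]
Since $\Hom_C((y,\alpha),(x,\beta))=\Hom_I(y,x)$ as soon as $\beta>\alpha$, the presheaf $Y(x)$ is the colimit of the chain $(x,\beta)_{\beta<\kappa}$ whose arrows lie over $\id_x$. So $Y$ is a functor $I\to\Ind_\kappa(C)$.

The only idempotents of $C$ are identities, so $\Ind_\kappa(C)_\kappa\simeq C$. By (A3), $Y$ is a $\kappa$-filtered colimit of functors $I\to C$, and this colimit is computed pointwise in $\set$. There are fewer than $\kappa$ elements of the form $\id_x\in Y(x)(x,0)$, so they all lie in the image of a single map $X\to Y$ with $X:I\to C$. By the Yoneda lemma, this map is a natural family of arrows $e_x:\pi X(x)\to x$, and the condition on its image says that $\id_x=e_x\,\pi(u_x)$ for some $u_x:(x,0)\to X(x)$. Thus every $e_x$ is a split epimorphism.

Let $d(x)<\kappa$ be the second coordinate of $X(x)$. For any arrow $f:x\to y$ we have $d(x)\leqslant d(y)$. If $d(x)=d(y)$, then $X(f)$ is an identity, and the naturality of $e$ gives
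\[ f\,e_x=e_y. \]
When $x=y$ we can cancel $e_x$, so all endomorphisms of $I$ are identities. In general the equation shows that $f$ has a section $s$. As the endomorphism $sf$ is an identity, $f$ is invertible. Hence $d$ increases strictly along every non-invertible arrow. An infinite strictly decreasing sequence in the posetal reflection of $I$ would therefore give one in $\kappa$. So $I$ is well-founded.\qed

\subsection{Proof of (A4) \imp{} (A1)}

We may assume that $I$ is $\kappa$-small and skeletal. Any two arrows $x\to y$ and $y\to x$ are mutually inverse, so the set of objects of $I$ is itself a well-founded poset. Extend its order to a well-order, by ordering the objects by rank and well-ordering those of equal rank. This enumerates the objects as $(i_\alpha)_{\alpha<\lambda}$, with $\lambda<\kappa$, in such a way that
\begin{equation}\label{eq:order}
\Hom(i_\alpha,i_\alpha)=\{\id\}\qquad\text{and}\qquad\Hom(i_\alpha,i_\beta)=\varnothing\quad\text{for }\beta<\alpha.
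\tag{$\ast$}
\end{equation}

Let $C$ be small and let $Y:I\to\Ind_\kappa(C)$ be a functor. We regard $Y$ as a functor to the locally $\kappa$-presentable category $A=\set^{C^\op}$, and form the category $K_Y=(A_\kappa)^I/Y$ of Proposition~\ref{prop:cocomplete}.

\begin{prop}\label{prop:factor}
Every object of $K_Y$ maps to an object $X\to Y$ of $K_Y$ such that all the presheaves $X(i)$ are representable.
\end{prop}

\begin{proof}
Consider an object $T\to Y$ of $K_Y$ and an object $i$ of $I$. The presheaf $T(i)$ is $\kappa$-presentable and $Y(i)$ is a $\kappa$-filtered colimit of representables, so the component at $i$ factors as $T(i)\to c\to Y(i)$ with $c\in C$. Transposing, we obtain a span in $K_Y$. We form its pushout, shown on the left; its value at $j\in I$ is the pushout in $A$ shown on the right.
\[
\begin{tikzcd}
F_i(T(i)) \ar[r] \ar[d] & T \ar[d] \\
F_i(c) \ar[r] & T'
\end{tikzcd}
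\qquad\qquad
\begin{tikzcd}
\coprod_{\Hom(i,j)}T(i) \ar[r] \ar[d] & T(j) \ar[d] \\
\coprod_{\Hom(i,j)}c \ar[r] & T'(j)
\end{tikzcd}
\]
The right-hand square shows two things.
\begin{enumerate}
\item[(a)] For $j=i$ the top arrow is invertible, as $\Hom(i,i)=\{\id\}$. So $T'(i)\cong c$ is representable.
\item[(b)] If $\Hom(i,j)=\varnothing$ the left arrow is invertible. So $T(j)\to T'(j)$ is invertible.
\end{enumerate}

Starting from any object $T_0\to Y$, define a chain $(T_\alpha)_{\alpha\leqslant\lambda}$ in $K_Y$ as follows. Obtain $T_{\alpha+1}$ from $T_\alpha$ by this construction with $i=i_\alpha$, and take colimits at limit ordinals. These colimits exist in $K_Y$ and are pointwise, because $\lambda<\kappa$. For each $\beta<\lambda$, the presheaf $T_{\beta+1}(i_\beta)$ is representable by (a). By (b) and \eqref{eq:order}, all later maps of the chain are invertible at $i_\beta$. Hence $X=T_\lambda$ is as required.
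\end{proof}

By Proposition~\ref{prop:cocomplete}, $K_Y$ is $\kappa$-filtered and has colimit $Y$. By Proposition~\ref{prop:factor} and (F4), the same holds for its full subcategory of diagrams of representables. So $Y$ is a $\kappa$-filtered colimit of functors $I\to C$, in $A^I$ and hence in the full subcategory $\Ind_\kappa(C)^I$. By Lemma~\ref{lem:formal}(2) and Remark~\ref{rem:small}, this proves (A1).\qed

\end{document}
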